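\documentclass[reqno]{amsart}
\usepackage[scale=0.75,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dist}{\mathsf d}
\newcommand{\cL}{\mathcal L}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\Dsym}{\nabla_{\mathrm{sym}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Lip}{Lip}

\title[Dimension-free regularity estimates in transport equations]{Dimension-free regularity estimates in transport equations via heat flow and obstacle problems}
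\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note has two parts. In the first, a weighted estimate for the Ambrosio-Trevisan commutator yields propagation of logarithmic Sobolev regularity of the optimal order. In the second, a variational argument yields the sharp Lusin-Lipschitz estimate of Crippa-De Lellis for solutions of the transport equation. Both results hold on every $\RCD(K,\infty)$ space. They involve only the operator norm of the symmetric derivative of the velocity field, and no constant depends on the dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the work of DiPerna-Lions \cite{DPL89} and Ambrosio \cite{A04}, the transport equation
\begin{equation}\label{Tr}
\partial_tu_t+b_t\cdot\nabla u_t=0\qquad\text{in }[0,T]\times X \tag{Tr}
\end{equation}
is well posed on $X=\R^d$ when the divergence-free field $b$ has one integrable derivative. Ambrosio and Trevisan \cite{AT14} extended the Sobolev theory to $\RCD(K,\infty)$ spaces. These have Ricci curvature bounded below, but may be nonsmooth and infinite-dimensional. The main tool of \cite{AT14} is the commutator
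\[
C^\eps(b,u)=b\cdot\nabla P_\eps u-P_\eps(b\cdot\nabla u),
\]
where $P_\eps$ is the heat semigroup.

Recently Bru\`e, Colombo, De Philippis and Johansson \cite[Theorems 1.1 and 1.2]{BCDJ26} made this approach quantitative in $\R^d$. For $1<p\le\infty$ and $1<q,r<\infty$ with $\frac1p+\frac1q+\frac1r=1$ they proved
\begin{equation}\label{eq:old1}
\int_0^1\abs{\int C^\eps(b,u)\phi\di x}\frac{\di\eps}{\eps}\le C(d,p,q,r)\norm{\Dsym b}_{L^p}\norm{u}_{L^q}\norm{\phi}_{L^r}.
\end{equation}
With $[u]_{\log}^2=\int_0^1\norm{P_\eps u-u}_{L^2}^2\frac{\di\eps}\eps$, they deduced that solutions of \eqref{Tr} satisfy
\begin{equation}\label{eq:old2}
[u_t]_{\log}^2-[u_0]_{\log}^2\le C(d,p,q,r)\norm{\Dsym b}_{L^1_tL^p_x}\norm{u}_{L^\infty_tL^q_x}\norm{u}_{L^\infty_tL^r_x}.
\end{equation}
We first raise the order of the logarithm in these estimates to the optimal one and remove the dependence on the dimension. We then prove a pointwise regularity estimate, again free of the dimension, which no bound on logarithmic Sobolev norms implies.

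Throughout, $(X,\dist,\mm)$ is an $\RCD(-1,\infty)$ space. Every $\RCD(K,\infty)$ space is of this kind once the distance is multiplied by a constant, and this rescaling does not affect $\Dsym b$. Examples are $\R^d$, complete weighted manifolds with Bakry-\'Emery curvature at least $-1$, and Hilbert spaces with a log-concave probability measure. We assume
\begin{equation}\label{HP}
|b|\in L^1([0,T];L^\infty),\quad \Div b=0,\quad |\Dsym b|\in L^1([0,T];L^p),\quad u\in L^\infty([0,T];L^2).\tag{HP}
\end{equation}
The definitions are recalled in Section~\ref{sec:prel}. In $\R^d$, $|\Dsym b|$ is the \emph{operator} norm of the symmetric gradient. The size of $|b|$ enters none of our estimates. We write $p'=p/(p-1)$. The letter $C$ stands for a universal constant, and $C(p)$ for one that depends on $p$ alone.

For $a\ge1$ we measure regularity by
\[
[u]_a^2\coloneqq a\int_0^1D_\eps(u)\,|\log\eps|^{a-1}\frac{\di\eps}{\eps},\qquad D_\eps(u)\coloneqq\int u\,(u-P_\eps u)\di\mm .
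\]
In $\R^d$, $\norm u_{L^2}^2+[u]_a^2$ is comparable to $\int\log^a(2+|\xi|)|\hat u(\xi)|^2\di\xi$. Thus \eqref{eq:old1} and \eqref{eq:old2} concern the order $a=1$. Our commutator estimate is the following.

\begin{theorem}\label{thm:comm}
Let $1<p\le\infty$, $1\le a<\infty$ and $2\le q\le\infty$ satisfy $\frac ap+\frac2q=1$. Let $b$ be a bounded divergence-free field with $|\Dsym b|\in L^p$, and let $u,\phi\in L^2\cap L^q$. Then
\[
\int_0^1\abs{\int C^\eps(b,u)\phi\di\mm}|\log\eps|^{a-1}\frac{\di\eps}\eps\le C\cdot(p')^{\frac1a}\norm{\Dsym b}_{L^p}\big(\norm u_{L^q}\norm\phi_{L^q}\big)^{\frac1a}\big([u]_a[\phi]_a\big)^{1-\frac1a},
\]
where the last factor is omitted if $a=1$.
\end{theorem}

It leads to a closed differential inequality for $[u_t]_a$.

\begin{theorem}\label{thm:log}
Let $p,a,q$ be as in Theorem~\ref{thm:comm}. If $u$ and $b$ solve \eqref{Tr}, satisfy \eqref{HP}, and $u\in L^\infty([0,T];L^q)$, then for all $t\in[0,T]$
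\[
[u_t]_a^{2/a}\le[u_0]_a^{2/a}+C\cdot(p')^{1/a}\norm{\Dsym b}_{L^1_tL^p_x}\norm u_{L^\infty_tL^q_x}^{2/a}.
\]
\end{theorem}

For $p<\infty$ the order $a=p(1-2/q)$ is optimal, see Proposition~\ref{prop:sharp}. Bounded solutions reach $a=p$. The appendix treats the endpoint $|\Dsym b|\in L\log L$.

In Euclidean space, propagation of order one goes back to L\'eger \cite{L18}; see also Huysmans-Said \cite{HS24}. Bru\`e-Nguyen \cite{BN21} obtained the order $a=p$ for data in $BV\cap L^\infty$ from the Lagrangian estimates of Crippa-De Lellis \cite{CDL08}, and showed that it is optimal. The Eulerian method of Meyer-Seis \cite{MS24} covers bounded solutions and, in our normalization, $1\le a<p$. The constants in these works depend on $d$.

Our main result is the pointwise estimate.

\begin{theorem}\label{thm:lusin}
Let $1<p<\infty$. Let $u$ and $b$ solve \eqref{Tr} and satisfy \eqref{HP}, with $u$ bounded and $u_0\in H^1$. Then for every $t\in[0,T]$ there is $G\colon X\to[0,\infty]$ such that
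\[
|u_t(x)-u_t(y)|\le C(p)\norm{u_0}_{H^1}\,e^{G(x)+G(y)}\,\dist(x,y)\qquad\text{whenever }G(x)+G(y)<\infty,
\]
and
\[
\norm G_{L^p}\le C(p)\big(1+\norm{\Dsym b}_{L^1_tL^p_x}\big).
\]
\end{theorem}

The integrability of $G$ is optimal, again by Proposition~\ref{prop:sharp}. In $\R^d$, with constants depending on $d$, the statement follows from \cite{CDL08} and Korn's inequality. Estimates of this type for flows on $\RCD(K,N)$ spaces with $N<\infty$ are due to Bru\`e-Semola \cite{BS20} and Bru\`e-Deng-Semola \cite{BDS21}. Their proofs rest on Green functions and on the doubling property. In infinite dimension the closest result is the quantitative stability of flows in Gaussian spaces by Ambrosio-Bru\`e-Trevisan \cite{ABT18}, which uses the linear structure and the full gradient of $b$. Theorem~\ref{thm:lusin} concerns real-valued solutions, and $G$ depends on the datum. We claim nothing about the flow as a map with values in $X$, nor about fields with $|\Dsym b|$ merely in $L^1$.

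We close the introduction with the idea behind Theorem~\ref{thm:lusin}. The argument of \cite{CDL08} bounds difference quotients of $b$ by a maximal function, and we have no such bound at our disposal. Instead, consider minimizing
\[
\mm(v\ne u_t)+e^{-2\Lambda(t)}\norm v_{H^1}^2
\]
over $v$, where $\Lambda$ grows from $n$ to $2n$. Transporting $v$ together with $u$ leaves the first term unchanged. It changes $\norm v_{H^1}^2$ at a rate of at most $2\int|\Dsym b||\nabla v|^2$. This is useful because minimizers have gradients in every $L^r$, $2\le r<\infty$. In this way $u_t$ turns out to be $e^{Cn}$-Lipschitz outside a set of measure about $n^{1-p}$, one power short of the sharp $n^{-p}$. To gain that power we use an $n\times n$ array of functions solving ordered double obstacle problems. Losing a point entirely then costs $n$, whereas perturbing the whole array on a set $\Omega$ still costs only about $\mm(\Omega)$.

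\section{Heat flow and Ambrosio-Trevisan's commutator}\label{sec:prel}

\subsection{Heat flow and Riesz transform}

We refer to \cite{AGS14,AGMR15,G18} for calculus on $\RCD$ spaces. Bounded sets have finite measure. The space $H^1=W^{1,2}(X)$ is a separable Hilbert space with $\norm f_{H^1}^2=\int(f^2+|\nabla f|^2)\di\mm$. Gradients obey the chain rule, and $\nabla f=\nabla g$ a.e.\ on $\{f=g\}$. The semigroup $P_s=e^{s\Delta}$ is symmetric and Markov, and for $0<s\le2$
\begin{equation}\label{eq:BE}
|\nabla P_sf|^2\le e^{2s}P_s|\nabla f|^2,\qquad \norm{\nabla P_sf}_{L^\infty}\le\Lip(P_sf)\le Cs^{-1/2}\norm f_{L^\infty}.
\end{equation}
Set $\cL=(1-\Delta)^{1/2}$, so that $\norm{\cL f}_{L^2}=\norm f_{H^1}$. By subordination, $\cL^{-1}$ and $e^{-s\cL}$ are averages of the heat semigroup against positive measures of mass at most one. In particular they are contractions of every $L^r$.

We use two deeper facts. The first is \cite[Theorem 1.1]{CTT23}, see also \cite{EXK23}. The second is from \cite{ABT18}, see also \cite[Corollary 1.2]{CTT23}. It is stated there for $\dist(x,y)\le1$, and adding $|f|$ to $g$ covers the other pairs.

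\begin{theorem}\label{thm:known}
Let $f\in H^1$.
\begin{enumerate}
\item[(i)] For $2\le r<\infty$ one has $\norm{\nabla f}_{L^r}\le16r\norm{\cL f}_{L^r}$.
\item[(ii)] There is $g\colon X\to[0,\infty]$ with $\norm g_{L^2}\le C\norm f_{H^1}$ and $|f(x)-f(y)|\le(g(x)+g(y))\dist(x,y)$ for $x\neq y$.
\end{enumerate}
\end{theorem}

For $V\in H^1(X;\R^N)$ we put $\rho(V)^2=\sum_i(V_i^2+|\nabla V_i|^2)$ and $\norm V_{H^1}=\norm{\rho(V)}_{L^2}$. Then
\begin{equation}\label{eq:riesz}
\norm{\rho(V)}_{L^r}\le C(r)\norm{\cL V}_{L^r},\qquad2\le r<\infty,
\end{equation}
with a constant independent of $N$. To see this, apply (i) to $f=\sum_i\xi_iV_i$ with independent standard Gaussians $\xi_i$. Then use $\rho(V)^r\le\mathbb E\,\rho(f)^r$ and $\mathbb E|\cL f|^r=C(r)|\cL V|^r$.

\begin{lemma}\label{lem:compact}
Every bounded sequence in $H^1$ has a subsequence that converges weakly and $\mm$-a.e.
\end{lemma}

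\begin{proof}
Let $f_k^M$ be the truncation of $f_k$ at levels $\pm M$. For fixed $M$ and $s$, the functions $P_sf_k^M$ are uniformly bounded and uniformly Lipschitz. As $X$ is separable, a subsequence converges pointwise. Moreover $\norm{f_k^M-P_sf_k^M}_{L^2}\le\sqrt s\norm{f_k}_{H^1}$ and $\mm(f_k\ne f_k^M)\le M^{-2}\norm{f_k}_{L^2}^2$. A diagonal subsequence is therefore Cauchy in measure on every ball, and the claim follows.
\end{proof}

\subsection{Ambrosio-Trevisan's commutator}

A bounded vector field $b$ is divergence-free if $\int(f\,b\cdot\nabla g+g\,b\cdot\nabla f)\di\mm=0$ for all $f,g\in H^1$. Using $1$-Lipschitz cutoffs, we then have $\int b\cdot\nabla f\di\mm=0$ whenever $f\in H^1$ and $f,|\nabla f|\in L^1$.

Let $\mathcal T=\{f\in D(\Delta):f,|\nabla f|\in L^\infty\}$. As in \cite{AT14,BS20}, the symmetric derivative is defined by integration by parts. We denote by $|\Dsym b|$, or by $h$ for short, any nonnegative function such that
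\begin{equation}\label{eq:sym}
\abs{\int(\Delta f\,b\cdot\nabla g+\Delta g\,b\cdot\nabla f)\di\mm}\le2\int h|\nabla f||\nabla g|\di\mm\qquad\text{for all }f,g\in\mathcal T.
\end{equation}
For a Sobolev field on $\R^d$ the integral on the left equals $-2\int\Dsym b(\nabla f,\nabla g)$, so $h$ can be taken to be the operator norm. Time-dependent objects are assumed jointly measurable.

For $u\in L^2$, the commutator $C^\eps(b,u)\in L^2$ is defined by
\[
\int C^\eps(b,u)\phi\di\mm=\int(\phi\,b\cdot\nabla P_\eps u+u\,b\cdot\nabla P_\eps\phi)\di\mm,\qquad\phi\in L^2.
\]
We say that $u$ solves \eqref{Tr} if, for every $\phi\in H^1$, the map $t\mapsto\int u_t\phi\di\mm$ is absolutely continuous on $[0,T]$ with derivative $\int u_t\,b_t\cdot\nabla\phi\di\mm$. Then $t\mapsto P_\eps u_t$ is absolutely continuous in $L^2$, and
\begin{equation}\label{eq:mollified}
\partial_tP_\eps u_t+b_t\cdot\nabla P_\eps u_t=C^\eps(b_t,u_t),\qquad
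\frac{\di}{\di t}\int u_tP_\eps u_t\di\mm=\int C^\eps(b_t,u_t)u_t\di\mm .
\end{equation}
The second identity follows by differentiating $\norm{P_{\eps/2}u_t}_{L^2}^2$. The next proposition comes from \cite{AT14}; see also \cite[Section 2.2]{BCDJ26}.

\begin{proposition}\label{prop:AT}
For $u,\phi\in L^2\cap L^\infty$,
\[
\abs{\int C^\eps(b,u)\phi\di\mm}\le2\int_0^\eps\!\!\int h\,|\nabla P_su|\,|\nabla P_{\eps-s}\phi|\di\mm\di s .
\]
\end{proposition}

\begin{proof}
For $0<s<\eps$ the functions $f=P_su$ and $g=P_{\eps-s}\phi$ lie in $\mathcal T$. Put $\Theta(s)=\int g\,b\cdot\nabla f=-\int f\,b\cdot\nabla g$. Then $\Theta(\eps^-)-\Theta(0^+)=\int C^\eps(b,u)\phi$ and $\Theta'(s)=-\int(\Delta f\,b\cdot\nabla g+\Delta g\,b\cdot\nabla f)$. Now apply \eqref{eq:sym}.
\end{proof}

We need the renormalization property in the following form. For $v\in\R^N$ and a scalar $u$, we write $v-u=(v_i-u)_i$.

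\begin{lemma}\label{lem:chain}
Let $u$ be a bounded solution under \eqref{HP}, with $1<p<\infty$. Let $W\in C^1(\R^N)$ have bounded and Lipschitz gradient, with $W(0)=0$ and $DW(0)=0$. For $v\in H^1(X;\R^N)$, the map $t\mapsto\int W(v-u_t)\di\mm$ is absolutely continuous with derivative $\sum_i\int\partial_iW(v-u_t)\,b_t\cdot\nabla v_i\di\mm$.
\end{lemma}

\begin{proof}
Let $z=v-P_\eps u$. By \eqref{eq:mollified} and $\int b\cdot\nabla W(z)\di\mm=0$,
\[
\frac{\di}{\di t}\int W(z)\di\mm=\sum_i\int\partial_iW(z)\,b\cdot\nabla v_i\di\mm-\int C^\eps(b,u)\phi^\eps\di\mm,\qquad\phi^\eps=\sum_i\partial_iW(z).
\]
The functions $\phi^\eps$ are uniformly bounded in $L^2\cap L^\infty$. For $f\in L^2\cap L^\infty$ and $s\le1$, the spectral theorem, \eqref{eq:BE} and H\"older's inequality show that $\sqrt s\norm{\nabla P_sf}_{L^{2p'}}$ is at most $C\norm f_{L^2\cap L^\infty}$ and tends to $0$ with $s$. By Proposition~\ref{prop:AT}, the last integral is thus bounded by a multiple of $\norm{h_t}_{L^p}$ and tends to $0$ with $\eps$ for a.e.\ $t$. Integrate in time and let $\eps\to0$.
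\end{proof}

\section{Optimal logarithmic regularity via heat flow}

\subsection{Proof of Theorem~\ref{thm:comm}}

The square function estimate used in \cite{BCDJ26} is replaced by the following embedding of Carleson type. Its proof uses a smooth variant of the Bellman function of Nazarov-Treil \cite{NT96}. Bellman functions were brought to $\RCD$ spaces in \cite{CTT23}.

\begin{lemma}[Carleson embedding]\label{lem:carleson}
Let $p,a,q$ be as in Theorem~\ref{thm:comm}, $0\le h\in L^p$ and $u\in L^2\cap L^\infty$. Then
\[
\int_0^\infty\!\!\int(P_sh)^a|\nabla P_su|^2\di\mm\di s\le Cp'\norm h_{L^p}^a\norm u_{L^q}^2 .
\]
\end{lemma}

\begin{proof}
If $\beta\ge0$ is convex and $C^2$ with $\beta(0)=\beta'(0)=0$, and $f\in L^2\cap L^\infty$, differentiating $\int\beta(P_sf)\di\mm$ gives
\begin{equation}\label{eq:diss}
\int_0^\infty\!\!\int\beta''(P_sf)|\nabla P_sf|^2\di\mm\di s\le\int\beta(f)\di\mm .
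\end{equation}
This settles the case $p=\infty$, $q=2$. Let $p<\infty$. By monotone convergence and homogeneity we may assume $h\in L^1\cap L^\infty$ and $\norm h_{L^p}=\norm u_{L^q}=1$.

Fix $\psi\in C_c^\infty(\R)$ with $0\le\psi(z)\le z^2$ and $\psi(z)=z^2$ for $|z|\le1$. Let $\kappa=p/q$, so that $a=p-2\kappa$. For $F>0$ and $U\in\R$ define
\[
B(F,U)=F^p\psi(z),\qquad z=UF^{-\kappa}.
\]
Since $0\le\kappa\le p/2$, differentiation gives
\[
B_{UU}=F^a\psi''(z),\qquad|B_{FU}|\le Cp\,F^{\frac a2}F^{\frac p2-1},\qquad|B_{FF}|\le Cp^2F^{p-2}.
\]
Now take $F=P_sh+\delta$ and $U=P_su$, with $\delta\in(0,1)$. The function $B$ is smooth on the range of $(F,U)$ and vanishes to second order at $U=0$. We may therefore integrate by parts, and Young's inequality gives
\begin{align*}
-\frac{\di}{\di s}\int B(F,U)\di\mm&=\int\big(B_{UU}|\nabla U|^2+2B_{FU}\nabla F\cdot\nabla U+B_{FF}|\nabla F|^2\big)\di\mm\\
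&\ge\int\big(F^a|\nabla U|^2-C\mathbf 1_{\{|z|>1\}}F^a|\nabla U|^2-Cp^2F^{p-2}|\nabla F|^2\big)\di\mm .
\end{align*}
We integrate in $s$ and bound the two negative terms. If $q=\infty$, then $|z|=|U|\le1$ and the first one vanishes. If $q<\infty$, then $F^a\le|U|^{a/\kappa}=|U|^{q-2}$ on $\{|z|>1\}$. By \eqref{eq:diss} with $\beta(y)=|y|^q$, this term contributes at most $C$. For the second one, \eqref{eq:diss} with $\beta(y)=(y+\delta)^p-\delta^p-p\delta^{p-1}y$ for $y\ge0$ gives
\[
p(p-1)\int_0^\infty\!\!\int F^{p-2}|\nabla F|^2\di\mm\di s\le1+o(1)\qquad\text{as }\delta\to0 .
\]
Finally $0\le B\le\min\{CF^p,F^aU^2\}$, so $\int B(h+\delta,u)\di\mm\le C+o(1)$ by dominated convergence. Letting $\delta\to0$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comm}]
For later use we truncate the weight. For $R\in[1,\infty]$ let $\ell(s)=\min\{|\log s|,R\}$ and $[u]_{a,R}^2=a\int_0^1D_\eps(u)\ell(\eps)^{a-1}\frac{\di\eps}\eps$. We prove
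\begin{equation}\label{eq:commR}
\int_0^1\abs{\int C^\eps(b,u)\phi\di\mm}\ell(\eps)^{a-1}\frac{\di\eps}\eps\le C\cdot(p')^{\frac1a}\norm h_{L^p}\big(\norm u_{L^q}\norm\phi_{L^q}\big)^{\frac1a}\big([u]_{a,R}[\phi]_{a,R}\big)^{1-\frac1a}.
\end{equation}
The theorem is the case $R=\infty$. By the Markov property, truncating $u$ does not increase $D_\eps(u)$. By Fatou's lemma we may thus assume that $u$ and $\phi$ are bounded.

Proposition~\ref{prop:AT} and the Cauchy-Schwarz inequality give
\[
\abs{\int C^\eps(b,u)\phi\di\mm}\le2\sqrt{I_\eps(u)I_\eps(\phi)},\qquad I_\eps(u)=\int_0^\eps\sqrt{\frac s{\eps-s}}\int h|\nabla P_su|^2\di\mm\di s .
\]
The function $\ell$ is nonincreasing on $(0,1)$ and $\int_s^\infty\sqrt{s/(\eps-s)}\,\frac{\di\eps}\eps=\pi$. Also $|\nabla P_su|^2\le e^sP_{s/2}|\nabla P_{s/2}u|^2$ by \eqref{eq:BE}. Hence
\begin{equation}\label{eq:schur}
\int_0^1I_\eps(u)\ell(\eps)^{a-1}\frac{\di\eps}\eps\le\pi e\int_0^1\!\!\int\ell(s)^{a-1}\,(P_{s/2}h)\,|\nabla P_{s/2}u|^2\di\mm\di s .
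\end{equation}
Since $D_\eps(u)=\int_0^\eps\norm{\nabla P_{s/2}u}_{L^2}^2\di s$ and $a\int_s^1\ell(\eps)^{a-1}\frac{\di\eps}\eps\ge\ell(s)^a$, we have
\[
\int_0^1\!\!\int\ell(s)^a|\nabla P_{s/2}u|^2\di\mm\di s\le[u]_{a,R}^2 .
\]
Apply H\"older's inequality with exponent $a$ for the measure $|\nabla P_{s/2}u|^2\di\mm\di s$, and then Lemma~\ref{lem:carleson}. This bounds \eqref{eq:schur} by $C\cdot(p')^{1/a}\norm h_{L^p}\norm u_{L^q}^{2/a}[u]_{a,R}^{2-2/a}$. The same holds for $\phi$, and \eqref{eq:commR} follows by the Cauchy-Schwarz inequality in $\eps$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:log}}

Since $2\le2p'\le q$, we have $u\in L^\infty_tL^{2p'}_x$. Theorem~\ref{thm:comm} with exponents $(p,1,2p')$ shows that $\eps\mapsto\int_0^T|\int C^\eps(b_t,u_t)u_t\di\mm|\di t$ is integrable against $\frac{\di\eps}\eps$ on $(0,1)$. It therefore tends to $0$ along some sequence $\eps\to0$. By \eqref{eq:mollified}, $\norm{u_t}_{L^2}$ is constant, and
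\begin{equation}\label{eq:flux}
D_\eps(u_t)-D_\eps(u_0)=-\int_0^t\!\!\int C^\eps(b_s,u_s)u_s\di\mm\di s .
\end{equation}
Assume $[u_0]_a<\infty$ and take $R<\infty$, so that $\ell$ is bounded. By \eqref{eq:flux} and the same integrability, $y(t)=[u_t]_{a,R}^2$ is finite and absolutely continuous. Estimate \eqref{eq:commR} gives
\[
y'\le aC\cdot(p')^{1/a}\norm{h_t}_{L^p}\norm{u_t}_{L^q}^{2/a}\,y^{1-1/a}.
\]
Integrate the resulting bound on the derivative of $(y+\delta)^{1/a}$, and let $\delta\to0$ and $R\to\infty$. \qed

\begin{remark}
For $a=1$ the proof of \eqref{eq:commR} works on the interval $0<\eps<2$, and $\norm{P_\eps u-u}_{L^2}^2=2D_\eps(u)-D_{2\eps}(u)$. For the exponents in \eqref{eq:old2} one has $\norm u_{L^{2p'}}^2\le\norm u_{L^q}\norm u_{L^r}$. Under \eqref{HP}, \eqref{eq:old2} therefore holds on $X$ with $Cp'$ in place of $C(d,p,q,r)$.
\end{remark}

\subsection{Optimality of the exponents}

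As in \cite{ACM19b,BN21}, we rescale an exponential mixer. In this subsection constants may depend on $d$ and on the exponents.

\begin{proposition}\label{prop:sharp}
Let $X=\R^d$, $d\ge2$, and let $p<\infty$, $a$, $q$ be as in Theorem~\ref{thm:comm}.
\begin{enumerate}
\item[(i)] If $\tilde a>a$, there is no bound for $[u_1]_{\tilde a}$ in terms of upper bounds for $[u_0]_{\tilde a}$, $\norm u_{L^\infty_t(L^2\cap L^q)}$ and $\norm{\nabla b}_{L^1_tL^p_x}$.
\item[(ii)] If $\tilde p>p$, Theorem~\ref{thm:lusin} fails with $\norm G_{L^{\tilde p}}$ in place of $\norm G_{L^p}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \cite{ACM19a,ACM19b} there are a divergence-free field $\bar b$, Lipschitz uniformly in $t\ge0$, and a bounded solution $\bar u$ with smooth datum, both supported in a fixed cube, such that $\norm{\bar u_t}_{L^2}=1$ and $\norm{\bar u_t}_{\dot H^{-1}}\le Ce^{-ct}$. Since $\int fP_\eps f\le\eps^{-1}\norm f_{\dot H^{-1}}^2$, for large $M$ we have
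\begin{equation}\label{eq:mixed}
D_\eps(\bar u_M)\ge\tfrac12\qquad\text{for all }\eps\ge e^{-cM}.
\end{equation}
Put $\lambda=M^{-p/d}$ and $b_t(x)=\lambda M\,\bar b_{Mt}(x/\lambda)$ for $t\in[0,1]$. Then $\norm{\nabla b_t}_{L^p}\le C$.

(i) The solution $u_t(x)=\lambda^{-d/q}\bar u_{Mt}(x/\lambda)$ is bounded in $L^2\cap L^q$, and $D_\eps(u_t)=M^{-a}D_{\eps/\lambda^2}(\bar u_{Mt})$. As $M\to\infty$ we get $[u_0]_{\tilde a}^2\le CM^{-a}(\log M)^{\tilde a}\to0$, while $[u_1]_{\tilde a}^2\ge\frac12M^{-a}(cM)^{\tilde a}\to\infty$.

(ii) The solution $u_t(x)=\lambda\bar u_{Mt}(x/\lambda)$ has $\norm{u_0}_{H^1}\le C$. Suppose that $G$ satisfies the pointwise inequality for $u_1$. Then $\bar u_M$ is $Ce^{cM/4}$-Lipschitz outside the set $S=\{x:G(\lambda x)>cM/8\}$. The quantity $2D_\eps(f)$ is the integral of $|f(x)-f(y)|^2$ against the heat kernel, so $D_\eps(\bar u_M)\le C|S|+Ce^{cM/2}\eps$. By \eqref{eq:mixed}, $|S|\ge1/C$ for large $M$. Hence $C\norm G_{L^{\tilde p}}\ge M\lambda^{d/\tilde p}=M^{1-p/\tilde p}\to\infty$.
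\end{proof}

\section{Lusin-Lipschitz regularity via obstacle problems}

\subsection{Higher integrability of quasi-minimizers}

In $\R^d$, higher integrability of gradients can be obtained from reverse H\"older inequalities \cite{GG84} or from Lipschitz truncation \cite{L93}. We need constants that depend neither on the space nor on the number of components. We therefore truncate by solving an obstacle problem for $\cL$. Ouyang-Spector-Stockdale \cite{OSS26} used this device to prove a dimension-free weak type bound for the Riesz transform; see \cite{CJLL26} for an abstract version and Brezis-Strauss \cite{BS73} for the underlying monotonicity argument. Here is the vector-valued form we need.

\begin{lemma}[Truncation]\label{lem:trunc}
Let $V\in H^1(X;\R^N)$ and $S(\tau)=\int(|\cL V|-\tau)_+^2\di\mm$. For every $\tau>0$ there is $\Phi\in H^1(X;\R^N)$ such that
\[
\norm V_{H^1}^2-\norm{V-\Phi}_{H^1}^2\ge S(\tau),\qquad\mm(\Phi\ne0)\le4\tau^{-2}S(\tau/2).
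\]
\end{lemma}

\begin{proof}
Let $\eta\colon[0,\infty)\to[0,\infty)$ be Lipschitz and nondecreasing with $\eta(0)=0$. The function $\Gamma_\eta(y)=\int_0^{|y|}\eta$ is convex on $\R^N$ and has Lipschitz gradient. Jensen's inequality gives $\int\Gamma_\eta(e^{-s\cL}\Phi)\di\mm\le\int\Gamma_\eta(\Phi)\di\mm$. Differentiating at $s=0$, we find
\begin{equation}\label{eq:kato}
\int\eta(|\Phi|)\frac\Phi{|\Phi|}\cdot\cL\Phi\di\mm\ge0\qquad\text{for all }\Phi\in H^1(X;\R^N).
\end{equation}

Put $Z=\cL V$ and $\eta_\delta(y)=\tau\min\{y/\delta,1\}$. Let $\Phi_\delta$ minimize the coercive convex functional $\frac12\norm{\cL^{1/2}\Phi}_{L^2}^2+\int(\Gamma_{\eta_\delta}(\Phi)-Z\cdot\Phi)\di\mm$. Then
\[
\cL\Phi_\delta+\mu=Z,\qquad\mu=\eta_\delta(|\Phi_\delta|)\frac{\Phi_\delta}{|\Phi_\delta|}\in L^2 .
\]
In particular $\Phi_\delta\in H^1$ and $\norm{V-\Phi_\delta}_{H^1}=\norm\mu_{L^2}$. By \eqref{eq:kato} with $\eta=\eta_\delta$ we have $\int\mu\cdot(Z-\mu)\di\mm\ge0$. As $|\mu|\le\tau$,
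\[
\norm V_{H^1}^2-\norm{V-\Phi_\delta}_{H^1}^2=\norm Z_{L^2}^2-\norm\mu_{L^2}^2\ge\norm{Z-\mu}_{L^2}^2\ge S(\tau).
\]
Next use \eqref{eq:kato} with $\eta=(\eta_\delta-\tau/2)_+$. Writing $w=(|\mu|-\tau/2)_+$, we get $\int w|\mu|\le\int w|Z|$, that is, $\int w^2\le\int w(|Z|-\tau/2)$. Hence $\norm w_{L^2}^2\le S(\tau/2)$. Since $w=\tau/2$ where $|\Phi_\delta|\ge\delta$,
\[
\mm(|\Phi_\delta|\ge\delta)\le4\tau^{-2}S(\tau/2).
\]
The family $\Phi_\delta$ is bounded in $H^1$. Let $\Phi$ be a weak and a.e.\ limit along a sequence $\delta\to0$, given by Lemma~\ref{lem:compact}. Lower semicontinuity of the norm and Fatou's lemma yield the two claims.
\end{proof}

\begin{lemma}[Higher integrability]\label{lem:higher}
For each $2<r<\infty$ there is $\theta=\theta(r)\in(0,\frac12]$ with the following property. Let $V\in H^1(X;\R^N)$ satisfy $\cL V\in L^r$ and
\begin{equation}\label{eq:quasi}
\norm V_{H^1}^2\le\norm{V-\Phi}_{H^1}^2+\int_{\{\Phi\ne0\}}\big(2+2\theta\rho(V)^2\big)\di\mm\qquad\text{for all }\Phi\in H^1(X;\R^N).
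\end{equation}
Then $\int\rho(V)^r\di\mm\le C(r)\int\rho(V)^2\di\mm$.
\end{lemma}

\begin{proof}
Write $\rho=\rho(V)$ and $Z=\cL V$. For $\tau\ge\theta^{-1/2}$ we have $2+2\theta\rho^2\le6\theta\tau^2+4\theta(\rho-\tau)_+^2$. Testing \eqref{eq:quasi} with the map from Lemma~\ref{lem:trunc} gives
\[
S(\tau)\le24\,\theta\,S(\tau/2)+4\theta\int(\rho-\tau)_+^2\di\mm .
\]
For $\tau<\theta^{-1/2}$ we use $S(\tau)\le\norm Z_{L^2}^2$. Multiply by $\tau^{r-3}$ and integrate over $\tau>0$. Since $\int_0^\infty\tau^{r-3}(y-\tau)_+^2\di\tau=c(r)y^r$ for $y\ge0$, we obtain
\[
\norm Z_{L^r}^r\le C(r)\theta^{1-\frac r2}\norm Z_{L^2}^2+C(r)\theta\big(\norm Z_{L^r}^r+\norm\rho_{L^r}^r\big).
\]
By \eqref{eq:riesz}, the last term can be absorbed on the left if $\theta$ is small in terms of $r$. Using \eqref{eq:riesz} once more, together with $\norm Z_{L^2}=\norm\rho_{L^2}$, we conclude.
\end{proof}

\subsection{A system of penalized double obstacle problems}

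Fix $r>2$ and $\theta=\theta(r)$. Fix also an integer $n\ge1$ and a penalization parameter $k\ge1$. The indices $i,j$ run over $\{1,\dots,n\}$, and $c_{ij}=\theta^{i+j}$. For $z\in\R^{n\times n}$ and an integer $l\ge0$ set
\[
Q_l^-(z)=\sum_{i>l}\sum_jc_{ij}(z_{ij})_-^2,\qquad Q_l^+(z)=\sum_i\sum_{j>l}c_{ij}(z_{ij})_+^2,
\]
where $y_\pm=\max\{\pm y,0\}$, and
\[
W(z)=-\log\Big(\sum_{l\ge0}2^{-l-1}e^{-kQ_l^-(z)}\Big)-\log\Big(\sum_{l\ge0}2^{-l-1}e^{-kQ_l^+(z)}\Big).
\]
We will take $z_{ij}=v_{ij}-u$. Each row is then asked to lie above $u$ and each column below $u$. At any point, the first $l$ rows or the first $l$ columns can be exempted at a cost proportional to $l$.

Since $Q_l^\pm=0$ for $l\ge n$, both sums lie in $[2^{-n},1]$. For $l<n$, $Q_l^\pm$ contains the entry $(n,n)$. Hence
\begin{equation}\label{eq:W}
W(0)=0,\qquad0\le W\le2n\log2,\qquad W(z)\ge-\log\big(2^{-n}+e^{-kc_{nn}z_{nn}^2}\big).
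\end{equation}
The functions $Q_l^\pm$ have Lipschitz gradients and $|DQ_l^\pm|^2\le4Q_l^\pm$. So $DW$ is bounded and Lipschitz, with constants depending on $n$ and $k$. Explicitly,
\begin{equation}\label{eq:DW}
\partial_{ij}W(z)=2kc_{ij}\big(\beta_j(z)(z_{ij})_+-\alpha_i(z)(z_{ij})_-\big),\qquad\alpha_i=\frac{\sum_{l<i}2^{-l}e^{-kQ_l^-}}{\sum_{l\ge0}2^{-l}e^{-kQ_l^-}},
\end{equation}
and $\beta_j$ is defined in the same way from $Q_l^+$. Note that $0\le\alpha_1\le\dots\le\alpha_n$ and $0\le\beta_1\le\dots\le\beta_n$.

For $u\in L^2$, $\Lambda\in\R$ and $v\in H^1(X;\R^{n\times n})$ define
\[
J_{u,\Lambda}(v)=\int W(v-u)\di\mm+\norm V_{H^1}^2,\qquad V_{ij}\coloneqq e^{-\Lambda}\sqrt{c_{ij}}\,v_{ij}.
\]
The point of the next proposition is that its constant is independent of $n$, $k$, $\Lambda$ and $u$.

\begin{proposition}\label{prop:min}
The functional $J_{u,\Lambda}$ attains its minimum. Every minimizer satisfies $v_{ij}\in\mathcal T$,
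\begin{equation}\label{eq:EL}
\partial_{ij}W(v-u)=2e^{-2\Lambda}c_{ij}(\Delta v_{ij}-v_{ij}),
\end{equation}
and
\begin{equation}\label{eq:reverse}
\int\rho(V)^r\di\mm\le C(r)\int\rho(V)^2\di\mm .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: existence and qualitative regularity.} We have $J_{u,\Lambda}(0)<\infty$, because $W(z)$ is bounded by a multiple of $|z|^2$. A minimizer exists by Lemma~\ref{lem:compact} and Fatou's lemma, and \eqref{eq:EL} is its Euler-Lagrange equation. It shows that $(1-\Delta)v_{ij}\in L^2\cap L^\infty$. Hence $v_{ij}$, $\Delta v_{ij}$ and $\cL v_{ij}=\cL^{-1}(1-\Delta)v_{ij}$ all lie in $L^2\cap L^\infty$. The identity $v_{ij}=P_1v_{ij}-\int_0^1P_s\Delta v_{ij}\di s$ and \eqref{eq:BE} give $|\nabla v_{ij}|\in L^\infty$.

\emph{Step 2: ordering.} With the conventions $v_{0j}=-\infty$ and $v_{i0}=+\infty$, we claim that
\begin{equation}\label{eq:order}
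v_{i-1,j}\le v_{ij}\le v_{i,j-1}\qquad\mm\text{-a.e.}
\end{equation}
Evaluate $\alpha_i$ and $\beta_j$ at $v-u$ and regard them as given functions on $X$. By \eqref{eq:DW} and \eqref{eq:EL},
\[
(1-\Delta)v_{ij}=ke^{2\Lambda}\big(\alpha_i\,(u-v_{ij})_+-\beta_j\,(v_{ij}-u)_+\big).
\]
The expression $\alpha_i(u-y)_+-\beta_j(y-u)_+$ is nonincreasing in $y$, nondecreasing in $i$ and nonincreasing in $j$. For $i\ge2$ we therefore have $(1-\Delta)(v_{i-1,j}-v_{ij})\le0$ on $\{v_{i-1,j}>v_{ij}\}$. Testing with $(v_{i-1,j}-v_{ij})_+$ shows that this function vanishes. The same argument applies to $(v_{ij}-v_{i,j-1})_+$ for $j\ge2$.

\emph{Step 3: quasi-minimality.} Let $\Phi\in H^1(X;\R^{n\times n})$ and $\Omega=\{\Phi\ne0\}$, and write $\Phi_{ij}=e^{-\Lambda}\sqrt{c_{ij}}\,\phi_{ij}$. We compare $v$ with
\[
\tilde v_{ij}=\max\big\{v_{i-1,j},\,\min\{v_{ij}-\phi_{ij},\,v_{i,j-1}\}\big\}\in H^1 .
\]
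By \eqref{eq:order}, $\tilde v=v$ outside $\Omega$, and $v_{i-1,j}\le\tilde v_{ij}\le v_{i,j-1}$ a.e. Since $c_{ij}$ decreases in each index, the last two inequalities give
\[
Q_{l+1}^\pm(\tilde v-u)\le Q_l^\pm(v-u)\qquad\text{for all }l\ge0 .
\]
Shifting $l$ by one in the definition of $W$, we deduce
\begin{equation}\label{eq:cost}
W(\tilde v-u)\le W(v-u)+(2\log2)\mathbf 1_\Omega .
\end{equation}
At each point $\tilde v_{ij}$ equals one of $v_{ij}-\phi_{ij}$, $v_{i-1,j}$, $v_{i,j-1}$, and outside $\Omega$ it equals the first. Moreover $c_{ij}=\theta c_{i-1,j}=\theta c_{i,j-1}$. By locality of the gradient, the array $\tilde V$ associated with $\tilde v$ satisfies
\begin{equation}\label{eq:energy}
\rho(\tilde V)^2\le\rho(V-\Phi)^2+2\theta\rho(V)^2\mathbf 1_\Omega\qquad\mm\text{-a.e.}
\end{equation}
Inserting \eqref{eq:cost} and \eqref{eq:energy} into $J_{u,\Lambda}(v)\le J_{u,\Lambda}(\tilde v)$ gives \eqref{eq:quasi}. By Step 1, $\cL V\in L^r$, so Lemma~\ref{lem:higher} yields \eqref{eq:reverse}.
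\end{proof}

\subsection{Proof of Theorem~\ref{thm:lusin}}

We first show that \eqref{Tr} propagates the property of agreeing with a Sobolev function outside a small set. Let $\sigma=\frac{p+1}2\in(1,p)$ and
\[
A=1+\int_0^T\norm{h_t}_{L^p}\di t,\qquad\gamma(t)=\frac{\norm{h_t}_{L^p}+1/T}A,\qquad\bar h_t=\frac{h_t}{\gamma(t)}.
\]
Thus $\int_0^T\gamma\di t=1$ and $\norm{\bar h_t}_{L^p}\le A$. For $n\ge1$ put
\[
\omega_n=\int_0^T\gamma(t)\int_{\{\bar h_t>n/2\}}\Big(\frac{\bar h_t}n\Big)^\sigma\di\mm\di t .
\]
Let $\mathcal D=\{1,2,4,\dots\}$. Since $\sum_{n\in\mathcal D,\,n<2y}n^{p-\sigma}\le C(p)y^{p-\sigma}$ for $y\ge0$, we have
\begin{equation}\label{eq:omega}
\sum_{n\in\mathcal D}n^p\omega_n\le C(p)A^p .
\end{equation}

\begin{proposition}\label{prop:prop}
Let $u$ be a bounded solution under \eqref{HP}, with $1<p<\infty$. There is $M=M(p)>0$ such that, for all $f\in H^1$, all integers $n\ge1$ and all $t\in[0,T]$, some $w\in H^1$ satisfies
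\[
\mm(u_t\ne w)+e^{-Mn}\norm w_{H^1}^2\le C(p)\,\delta_n,\qquad\delta_n\coloneqq\mm(u_0\ne f)+e^{-2n}\norm f_{H^1}^2+\omega_n .
\]
\end{proposition}

\begin{proof}
We use the functional of the previous subsection with $r=2\sigma'$, so that $\theta$ depends only on $p$. Set
\[
\Lambda(t)=n+n\int_0^t\gamma\di s,\qquad J(t,v)=J_{u_t,\Lambda(t)}(v),\qquad E(t)=\min_vJ(t,v).
\]

\emph{Step 1: differentiation of $E$.} By Lemma~\ref{lem:chain}, for fixed $v$ the function $J(\cdot,v)$ is absolutely continuous with derivative
\[
\dot J(t,v)=\sum_{i,j}\int\partial_{ij}W(v-u_t)\,b_t\cdot\nabla v_{ij}\di\mm-2n\gamma(t)\norm V_{H^1}^2 .
\]
As $J(t,0)$ is bounded in $t$, all minimizers lie in a fixed ball $\mathcal B$ of $H^1(X;\R^{n\times n})$. On $\mathcal B$, both $|\dot J(t,\cdot)|$ and the Lipschitz constant of $\dot J(t,\cdot)$ are bounded by a multiple of the integrable function $\zeta(t)=\norm{b_t}_{L^\infty}+\gamma(t)$. The multiple may depend on $n$, $k$ and $u$. In particular $E$ is absolutely continuous.

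Almost every $t\in(0,T)$ is a point of differentiability of $E$, a Lebesgue point of $\zeta$, and a Lebesgue point of $\dot J(\cdot,v)$ for all $v$ in a countable dense subset of $\mathcal B$. At such a time, the Lipschitz bound shows that $J(\cdot,v)$ has derivative $\dot J(t,v)$ for every $v\in\mathcal B$. If $v$ minimizes $J(t,\cdot)$, then $J(\cdot,v)-E$ is nonnegative and vanishes at $t$. Hence $E'(t)=\dot J(t,v)$.

\emph{Step 2: the growth of $E$.} Take such $t$ and $v$, and write $\rho=\rho(V)$. We use \eqref{eq:EL}, the identity $\int V_{ij}\,b_t\cdot\nabla V_{ij}\di\mm=0$, and \eqref{eq:sym} with $f=g=V_{ij}\in\mathcal T$. They give
\[
E'(t)=2\sum_{i,j}\int\Delta V_{ij}\,b_t\cdot\nabla V_{ij}\di\mm-2n\gamma\int\rho^2\di\mm\le2n\gamma\int\Big(\frac{\bar h_t}n-1\Big)\rho^2\di\mm .
\]
Since $r=2\sigma'$, Young's inequality gives, for every $\eta>0$,
\[
\frac{\bar h_t}n\rho^2\le\frac12\rho^2+\eta\rho^r+C(p,\eta)\Big(\frac{\bar h_t}n\Big)^\sigma\mathbf 1_{\{\bar h_t>n/2\}}.
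\]
By \eqref{eq:reverse} we can fix $\eta=\eta(p)$ so that $\eta\int\rho^r\le\frac12\int\rho^2$. All terms containing $\rho$ are then absorbed. Integrating in time,
\[
E(t)\le E(0)+C(p)\,n\,\omega_n\qquad\text{for all }t\in[0,T].
\]
To bound $E(0)$, take $v_{ij}=f$ for all $i,j$. By \eqref{eq:W} and $\sum_{i,j}c_{ij}\le1$, we get $E(0)\le2n\,\mm(u_0\ne f)+e^{-2n}\norm f_{H^1}^2$. Therefore
\begin{equation}\label{eq:Ebound}
E(t)\le C(p)\,n\,\delta_n,\qquad\text{uniformly in }k .
\end{equation}

\emph{Step 3: removing the penalization.} Fix $t$ and assume $\delta_n<\infty$. For each $k$, let $w^k$ be the $(n,n)$ entry of a minimizer of $J(t,\cdot)$. By \eqref{eq:Ebound} and $\Lambda\le2n$,
\[
\norm{w^k}_{H^1}^2\le C(p)\,n\,e^{4n}\theta^{-2n}\delta_n\le C(p)e^{Mn}\delta_n,\qquad M=5+2\log(1/\theta).
\]
By Lemma~\ref{lem:compact}, along a sequence $k\to\infty$ the functions $w^k$ converge weakly and a.e.\ to some $w$, which obeys the same bound. At a.e.\ point where $w\ne u_t$, the last inequality in \eqref{eq:W} shows that the integrand $W$ has lower limit at least $n\log2$. As $W\ge0$, Fatou's lemma and \eqref{eq:Ebound} give $(n\log2)\,\mm(w\ne u_t)\le C(p)\,n\,\delta_n$.
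\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lusin}]
The $L^2$ norm is conserved, so the case $u_0=0$ is trivial. By linearity we may assume $\norm{u_0}_{H^1}=1$. For $n\in\mathcal D$ let $w_n$ be given by Proposition~\ref{prop:prop} with $f=u_0$. Let $g_n$ be associated with $w_n$ by Theorem~\ref{thm:known}(ii), and set
\[
B_n=\{u_t\ne w_n\}\cup\{g_n>e^{Mn}\}.
\]
Then $u_t$ is $2e^{Mn}$-Lipschitz on $X\setminus B_n$. By Chebyshev's inequality, $\mm(B_n)\le C(p)(e^{-2n}+\omega_n)$.

Define $\nu(x)=\sup\{2n:n\in\mathcal D,\ x\in B_n\}$, with $\sup\emptyset=0$. By \eqref{eq:omega} and $A\ge1$,
\[
\int\nu^p\di\mm\le\sum_{n\in\mathcal D}(2n)^p\,\mm(B_n)\le C(p)A^p .
\]
If $\nu(x)$ and $\nu(y)$ are finite, then $n=\max\{1,\nu(x),\nu(y)\}$ belongs to $\mathcal D$, and neither point lies in $B_n$. Hence
\[
|u_t(x)-u_t(y)|\le2e^M\,e^{M\nu(x)+M\nu(y)}\,\dist(x,y),
\]
and $G=M\nu$ has the required properties.
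\end{proof}

\appendix

\section{Velocity fields with symmetric derivative in \texorpdfstring{$L\log L$}{L log L}}

In \cite[Theorem A.1]{BCDJ26}, estimate \eqref{eq:old2} is extended to symmetric gradients in the Hardy space of $\R^d$. On probability spaces there is the following dimension-free counterpart. For $h\ge0$ we write $\operatorname{Ent}(h)=\int h\log(h/\norm h_{L^1})\di\mm$.

\begin{theorem}
Let $\mm(X)=1$, and let $u$ be a bounded solution of \eqref{Tr} under \eqref{HP} with $p=1$. Then
\[
[u_t]_1^2\le[u_0]_1^2+C\norm u_{L^\infty_{t,x}}^2\int_0^t\big(\norm{\Dsym b_s}_{L^1}+\operatorname{Ent}(|\Dsym b_s|)\big)\di s .
\]
\end{theorem}

\begin{proof}
We may assume that $|u|\le1$ and that the right-hand side is finite. At a fixed time, suppose first that $h$ is bounded above and away from zero. With $F=P_sh$ and $U=P_su$,
\[
-\frac{\di}{\di s}\int(FU^2+4F\log F)\di\mm=\int\Big(2F|\nabla U|^2+4U\nabla F\cdot\nabla U+4\frac{|\nabla F|^2}F\Big)\di\mm\ge\int F|\nabla U|^2\di\mm .
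\]
By Jensen's inequality $\int F\log F\di\mm\ge\norm h_{L^1}\log\norm h_{L^1}$. Hence
\[
\int_0^\infty\!\!\int(P_sh)|\nabla P_su|^2\di\mm\di s\le\norm h_{L^1}+4\operatorname{Ent}(h).
\]
This extends to all $0\le h\in L\log L$, by applying it to $\min\{h,j\}+1/j$ and letting $j\to\infty$. Combined with Proposition~\ref{prop:AT} and \eqref{eq:schur} for $a=1$, it gives
\[
\int_0^1\abs{\int C^\eps(b,u)u\di\mm}\frac{\di\eps}\eps\le4\pi e\big(\norm h_{L^1}+4\operatorname{Ent}(h)\big).
\]
As in the proof of Theorem~\ref{thm:log}, this implies \eqref{eq:flux}. Integrating \eqref{eq:flux} against $\frac{\di\eps}\eps$ over $(0,1)$ completes the proof.
\end{proof}

\begin{thebibliography}{AGMR15}

\bibitem[ACM19a]{ACM19a} G. Alberti, G. Crippa and A. L. Mazzucato, \emph{Exponential self-similar mixing by incompressible flows}, J. Amer. Math. Soc. \textbf{32} (2019).

\bibitem[ACM19b]{ACM19b} G. Alberti, G. Crippa and A. L. Mazzucato, \emph{Loss of regularity for the continuity equation with non-Lipschitz velocity field}, Ann. PDE \textbf{5} (2019).

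\bibitem[Amb04]{A04} L. Ambrosio, \emph{Transport equation and Cauchy problem for $BV$ vector fields}, Invent. Math. \textbf{158} (2004).

\bibitem[ABT18]{ABT18} L. Ambrosio, E. Bru\`e and D. Trevisan, \emph{Lusin-type approximation of Sobolev by Lipschitz functions, in Gaussian and $\RCD(K,\infty)$ spaces}, Adv. Math. \textbf{339} (2018).

\bibitem[AGMR15]{AGMR15} L. Ambrosio, N. Gigli, A. Mondino and T. Rajala, \emph{Riemannian Ricci curvature lower bounds in metric measure spaces with $\sigma$-finite measure}, Trans. Amer. Math. Soc. \textbf{367} (2015).

\bibitem[AGS14]{AGS14} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Metric measure spaces with Riemannian Ricci curvature bounded from below}, Duke Math. J. \textbf{163} (2014).

\bibitem[AT14]{AT14} L. Ambrosio and D. Trevisan, \emph{Well-posedness of Lagrangian flows and continuity equations in metric measure spaces}, Anal. PDE \textbf{7} (2014).

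\bibitem[BS73]{BS73} H. Brezis and W. A. Strauss, \emph{Semi-linear second-order elliptic equations in $L^1$}, J. Math. Soc. Japan \textbf{25} (1973).

\bibitem[BCDJ26]{BCDJ26} E. Bru\`e, M. Colombo, G. De Philippis and C. J. P. Johansson, \emph{Regularity estimates in transport equations via heat flow and quantitative differentiation}, arXiv:2607.13751.

\bibitem[BDS21]{BDS21} E. Bru\`e, Q. Deng and D. Semola, \emph{Improved regularity estimates for Lagrangian flows on $\RCD(K,N)$ spaces}, arXiv:2104.03744.

\bibitem[BN21]{BN21} E. Bru\`e and Q.-H. Nguyen, \emph{Sharp regularity estimates for solutions of the continuity equation drifted by Sobolev vector fields}, Anal. PDE \textbf{14} (2021).

\bibitem[BS20]{BS20} E. Bru\`e and D. Semola, \emph{Constancy of the dimension for $\RCD(K,N)$ spaces via regularity of Lagrangian flows}, Comm. Pure Appl. Math. \textbf{73} (2020).

\bibitem[CTT23]{CTT23} A. Carbonaro, L. Tamanini and D. Trevisan, \emph{Boundedness of Riesz transforms on $\RCD(K,\infty)$ spaces}, arXiv:2308.16294.

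\bibitem[CJLL26]{CJLL26} R. Chen, R. Jiang, B. Li and H.-Q. Li, \emph{The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds}, arXiv:2609.23503.

\bibitem[CDL08]{CDL08} G. Crippa and C. De Lellis, \emph{Estimates and regularity results for the DiPerna-Lions flow}, J. Reine Angew. Math. \textbf{616} (2008).

\bibitem[DL89]{DPL89} R. J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. \textbf{98} (1989).

\bibitem[EXK23]{EXK23} S. Esaki, Z. J. Xu and K. Kuwae, \emph{Riesz transforms for Dirichlet spaces tamed by distributional curvature lower bounds}, preprint (2023).

\bibitem[GG84]{GG84} M. Giaquinta and E. Giusti, \emph{Quasi-minima}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984).

\bibitem[Gig18]{G18} N. Gigli, \emph{Nonsmooth differential geometry: an approach tailored for spaces with Ricci curvature bounded from below}, Mem. Amer. Math. Soc. \textbf{251} (2018).

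\bibitem[HS24]{HS24} L. Huysmans and A. R. Said, \emph{A unified approach to mixing and regularity for passive scalar transport by Sobolev vector fields}, arXiv:2402.11642.

\bibitem[L\'eg18]{L18} F. L\'eger, \emph{A new approach to bounds on mixing}, Math. Models Methods Appl. Sci. \textbf{28} (2018).

\bibitem[Lew93]{L93} J. L. Lewis, \emph{On very weak solutions of certain elliptic systems}, Comm. Partial Differential Equations \textbf{18} (1993).

\bibitem[MS24]{MS24} D. Meyer and C. Seis, \emph{Propagation of regularity for transport equations. A Littlewood-Paley approach}, Indiana Univ. Math. J. \textbf{73} (2024).

\bibitem[NT96]{NT96} F. Nazarov and S. Treil, \emph{The hunt for a Bellman function: applications to estimates for singular integral operators and to other classical problems of harmonic analysis}, Algebra i Analiz \textbf{8} (1996).

\bibitem[OSS26]{OSS26} Y. Ouyang, D. Spector and C. B. Stockdale, \emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$}, arXiv:2608.18068.

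\end{thebibliography}

\end{document}
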